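\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Prescribing Singularities of the Harmonic Ricci Flow}
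\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Matteo, extending work of Enders, M\"uller and Topping, proved that blow-up limits of Type I harmonic Ricci flows are gradient shrinking solitons. We show that these limits need not be unique, and that the limits and the singular set can be prescribed simultaneously. Given any non-empty closed subset $K$ of a closed manifold $B$ and any smooth path of embedded harmonic Einstein pairs on a closed manifold $F$, we construct a harmonic Ricci flow on $B\times F$, with a smooth closed target, whose singular set is $K\times F$ and whose blow-ups at every singular point follow the path. In particular, outside the Type I class two blow-up limits at the same point need not be homeomorphic. Our method also shows that harmonic Ricci flows are dense among all flows satisfying M\"uller's condition for the monotonicity of the reduced volume.
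\end{abstract}

\maketitle

\section{Introduction}

The study of a singularity of a geometric flow usually has two stages. First one uses a monotone quantity to show that rescalings of the flow subconverge to a self-similar solution. Then one asks whether the limit depends on the subsequence, and what the singular set looks like. For Type I Ricci flows the first stage is due to Naber \cite{nab} and Enders, M\"uller and Topping \cite{emt}. Uniqueness of the limit is known for particular models: closed solitons \cite{sw,ache,cmz}, cylinders and their generalizations \cite{cm,fl,li}, and asymptotically conical solitons \cite{lyz}. This paper concerns the second stage for the harmonic Ricci flow.

Let $(N,\gamma)$ be a closed Riemannian manifold. The \emph{harmonic Ricci flow}, introduced by M\"uller \cite{mul}, is the system
\begin{equation}\label{hrf}
\partial_t g=-2\Ric_g+2\alpha\,\phi^*\gamma,\qquad \partial_t\phi=\tau_g\phi
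\end{equation}
for metrics $g(t)$ on a manifold $M$ and maps $\phi(t)\colon M\to N$, where $\tau_g\phi$ is the tension field. We work with a constant coupling $\alpha>0$. Replacing $\gamma$ by $\alpha\gamma$, we may and do take $\alpha=1$.

\begin{definition}
Let $(g(t),\phi(t))$ solve \eqref{hrf} on $[0,T)$, $T<\infty$. The flow is of \emph{Type I} if $(T-t)|\Rm|$ is bounded. The \emph{singular set} consists of the points having no neighbourhood on which $|\Rm|$ stays bounded as $t\nearrow T$. A \emph{blow-up limit} at a point is a limit, based at that point, of the flows $\big(\lambda_j g(T+t/\lambda_j),\phi(T+t/\lambda_j)\big)$ for some $\lambda_j\to\infty$.
\end{definition}

Generalizing results of Shi \cite{shi} and Guo, Huang and Phong \cite{ghp}, Di Matteo \cite{dm} proved that every blow-up sequence at a singular point of a Type I flow has a subsequence converging to a non-trivial gradient shrinking soliton. This leaves open whether the subsequence is needed and which singular sets occur. We answer the first question and realize a large class of singular sets, using the following solitons.

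\begin{definition}
A \emph{harmonic Einstein pair} on a closed manifold $F$ is a metric $g$ and a map $\phi\colon F\to N$ such that
\begin{equation}\label{he}
\Ric_g-\phi^*\gamma=\tfrac12 g,\qquad \tau_g\phi=0 .
\end{equation}
The pair is \emph{embedded} if $\phi$ is an embedding.
\end{definition}

Such a pair gives a gradient shrinking soliton $(g_{euc}+|t|g,\phi)$ on $\R^m\times F$ for each $m\ge0$. Our main theorem says that any path of these solitons, however badly it behaves at infinity, is traced out by the blow-ups of a single flow, over any closed set.

\begin{theorem}\label{main}
Let $(g_b,\phi_b)$, $b\in[0,\infty)$, be a smooth path of embedded harmonic Einstein pairs on a closed manifold $F^n$, with closed target $(N,\gamma)$. Let $(B^m,g_B)$ be a closed Riemannian manifold, possibly a point, and let $K\subset B$ be any non-empty closed set.

Then every $C^\infty$-neighbourhood of the product metric on $\widetilde N=B\times N\times\TT$ contains a smooth metric $\tilde\gamma$ with the following property. There are a harmonic Ricci flow $(g(t),\phi(t))$ on $(B\times F)\times[0,T)$ with target $(\widetilde N,\tilde\gamma)$, and a continuous non-decreasing function $b(t)$ tending to $\infty$ as $t\nearrow T$, such that, after pulling back the given pairs by a path of diffeomorphisms of $F$:
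\begin{itemize}
\item[(i)] The singular set is $K\times F$.
\item[(ii)] Let $z_0\in K$, use the coordinates $x\mapsto\exp_{z_0}(\lambda^{-1/2}x)$ on $B$, and put $b_\lambda=b(T-1/\lambda)$. There are points $q_\lambda\in\TT$ such that, as $\lambda\to\infty$,
\[
\lambda g(T+t/\lambda)-\big(g_{euc}+|t|g_{b_\lambda}\big)\to0,\qquad \phi(T+t/\lambda)-(z_0,\phi_{b_\lambda},q_\lambda)\to0 .
\]
This holds with all derivatives, measured by $g_{euc}+g_{b_\lambda}$, uniformly on compact subsets of $\R^m\times F\times(-\infty,0)$.
\item[(iii)] $(T-t)\max|\Rm_{g(t)}|=\max|\Rm_{g_{b(t)}}|+o(1)$ as $t\nearrow T$.
\end{itemize}
\end{theorem}

Paths that stay in a compact family give Type I flows.

\begin{corollary}\label{typeI}
Let $\{g_p\}_{p\in\mathcal P}$, with $\mathcal P\subset\R^d$ open, be a smooth family of metrics on a closed manifold $F$, all of the same volume and with $\Ric_{g_p}>\frac12g_p$. Let $\mathcal C\subset\mathcal P$ be non-empty, compact and connected, and let $B$ and $K$ be as above. Then there is a Type I harmonic Ricci flow on $B\times F$, with a smooth closed target, whose singular set is $K\times F$. At every singular point the metrics of its blow-up limits are, up to isometry, exactly the flows $g_{euc}+|t|g_p$ with $p\in\mathcal C$.
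\end{corollary}

Thus the subsequence in \cite{dm} cannot be dispensed with in any dimension: take for $F$ a sphere and for $g_p$ a family of small ellipsoids. Also, a Type I flow on $S^1\times S^2$ can pinch precisely over a Cantor set, or precisely over an interval. Paths that degenerate give a stronger failure of uniqueness.

\begin{corollary}\label{topology}
Let $B$ and $K$ be as above. There is a harmonic Ricci flow on $B\times S^2\times S^2$, with singular set $K\times S^2\times S^2$ and with target an arbitrarily small perturbation of the product $B\times\CP^3\times\TT$, having the following properties.
\begin{itemize}
\item[(i)] At each singular point, the rescaled slices $(T-t)^{-1}g(t)$ converge smoothly along one sequence of times to a metric on $\R^m\times S^2\times S^2$. Along another they converge in the pointed Gromov--Hausdorff sense to a space homeomorphic to $\R^m\times Q_0$, where $Q_0\subset\CP^3$ is the quadric cone. These two limits are not even homotopy equivalent.
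\item[(ii)] The function $(T-t)\max|\Rm_{g(t)}|$ has finite $\liminf$ and infinite $\limsup$ as $t\nearrow T$.
\end{itemize}
\end{corollary}

To our knowledge these are the first harmonic Ricci flows with non-unique blow-up limits. The idea of producing non-uniqueness by winding in a smooth non-analytic target is due to White \cite{whi} for harmonic maps and to Topping \cite{top1,top2} for the harmonic map flow. Kohout, Rupflin and Topping \cite{krt} used it at infinite time for the Teichm\"uller harmonic map flow, which also evolves a metric together with a map. Corollary \ref{topology} is a parabolic counterpart of the non-homeomorphic tangent cones of Colding and Naber \cite{cn}. Arbitrary closed singular sets were obtained by Simon \cite{sim} for stable minimal hypersurfaces and by Tsiamis \cite{tsi} for non-compact mean curvature flows, in both cases by perturbing the ambient metric. From these works we take the principle of choosing the solution first and the ambient metric afterwards.

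For \eqref{hrf} this principle meets an obstruction, since changing the target cannot remove errors tangent to the image of space-time. We identify the obstruction with the quantity that M\"uller \cite{mul1} attached to an arbitrary flow $\partial_tg=-2\cS$. With $S=\tr\cS$, it is
\[
\mathcal D(X)=\partial_tS-\Delta S-2|\cS|^2+4\dv\cS(X)-2\,dS(X)+2(\Ric-\cS)(X,X).
\]
The condition $\mathcal D\ge0$ implies monotonicity of the reduced volume \cite{mul1}, and has since been studied in its own right \cite{ks,fh}. M\"uller showed that harmonic Ricci flows satisfy it. We prove a converse.

\begin{theorem}\label{converse}
Let $g(t)$, $t\in[0,T]$, be a smooth family of metrics on a closed manifold $M$.
\begin{itemize}
\item[(i)] If $\Ric-\cS>0$ and $\mathcal D(X)>0$ for all $X$, then $g(t)$ is the metric of a harmonic Ricci flow whose target is diffeomorphic to $M\times S^1$.
\item[(ii)] We have $\mathcal D\ge0$ if and only if $g(t)$ is a $C^\infty$-limit of metrics of harmonic Ricci flows with closed targets.
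\end{itemize}
\end{theorem}

Part (i) is a parabolic version of the observation, used by DeTurck and Koiso \cite{dk}, that the identity map $(M,g)\to(M,\Ric_g)$ is harmonic when $\Ric_g>0$.

Our target metrics are smooth but not real analytic, and our maps are non-constant. We therefore do not settle uniqueness of blow-up limits for the Ricci flow itself or for analytic targets. Nor do we claim that the examples persist under perturbation of the initial data.

In Section \ref{spull} we interpret $\mathcal D$ as a pull-back and prove Theorem \ref{converse}. Section \ref{spairs} supplies the harmonic Einstein pairs. In Section \ref{scorr} we show how to turn approximate solutions into exact ones, and in Section \ref{spath} we use this to build a flow on $F$ that follows a given path. Section \ref{smain} localizes this flow over $K$ and proves Theorem \ref{main} and its corollaries.

Throughout, manifolds are connected, products of one-forms are symmetric products, and $\TT=(\R/2\pi\mathbb Z)^2$ has coordinates $(a,\eta)$ and metric $da^2+d\eta^2$. Closed manifolds are regarded as submanifolds of Euclidean spaces whenever we subtract or differentiate maps into them. The constant $C$ may change from line to line.

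\section{M\"uller's Quantity as a Pull-Back}\label{spull}

Write $\cB h=\dv h-\frac12d\tr h$ for a symmetric two-tensor $h$, so that $\cB\Ric=0$ and $\cB g=0$. Let a prime denote differentiation in a parameter. We will use the standard identities
\begin{gather}
\gamma(\tau_g\phi,d\phi)=\cB(\phi^*\gamma),\qquad
\gamma(\tau_g\phi,\phi')=\dv\gamma(\phi',d\phi)-\tfrac12\tr\big((\phi^*\gamma)'\big),\label{tension}\\
\tr(\Ric')=\dv\dv g'-\Delta\tr g'.\label{linric}
\end{gather}

\begin{definition}
For a time-dependent metric with $\partial_tg=-2\cS$, put
\[
k=\Ric-\cS,\qquad \ell=\cB k,\qquad \rho=\dv\ell-\tfrac12\tr\partial_tk,
\]
and define a quadratic form on space-time by $\cQ_g=k+2\ell\,dt+\rho\,dt^2$.
\end{definition}

By \eqref{linric} and $\tr\partial_t\cS=\partial_tS-2|\cS|^2$, we have
\begin{equation}\label{lrho}
\ell=-\dv\cS+\tfrac12dS,\qquad \rho=\tfrac12\big(\partial_tS-\Delta S-2|\cS|^2\big).
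\end{equation}
Hence $\mathcal D(X)=2\cQ_g(\partial_t-X,\partial_t-X)$. In particular $\mathcal D\ge0$ if and only if $\cQ_g\ge0$.

\begin{lemma}\label{pull}
Let $g$ be a time-dependent metric, and let $\Phi$ be any smooth map from space-time to $(N,\gamma)$, with time-slices $\phi$. Put $e=k-\phi^*\gamma$ and $Y=\partial_t\phi-\tau_g\phi$. Then
\[
\cQ_g-\Phi^*\gamma=e+2e_1\,dt+e_2\,dt^2,
\]
where
\begin{equation}\label{errors}
e_1=\cB e-\gamma(Y,d\phi),\qquad e_2=\dv e_1-\tfrac12\tr\partial_te-\gamma(Y,\partial_t\phi).
\end{equation}
Consequently every harmonic Ricci flow satisfies $\cQ_g=\Phi^*\gamma$. Conversely, if $\cQ_g=\Phi^*\gamma$ on an open set, then on this set the first equation of \eqref{hrf} holds and $Y$ is orthogonal to the image of $d\Phi$.
\end{lemma}

\begin{proof}
By definition $e_1=\ell-\gamma(\partial_t\phi,d\phi)$ and $e_2=\rho-\gamma(\partial_t\phi,\partial_t\phi)$. In each expression, substitute $\tau_g\phi+Y$ for the first $\partial_t\phi$ and apply \eqref{tension}. This gives \eqref{errors}. The consequences follow because \eqref{hrf} is equivalent to $e=0$ and $Y=0$.
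\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Under the assumptions of (i), $\cQ_g$ is a Riemannian metric on $M\times[0,T]$. View $[0,T]$ as an arc of a circle, extend $\cQ_g$ to a metric $\gamma$ on $M\times S^1$, and let $\Phi$ be the inclusion. Since $d\Phi$ is onto, Lemma \ref{pull} gives $e=0$ and $Y=0$.

For (ii), the same lemma shows that limits of harmonic Ricci flows have $\cQ_g\ge0$. Conversely, suppose $\cQ_g\ge0$ and consider $e^{-2\delta}g$, where $\delta=\e e^{-At}$ and $0<\e\le\frac14$. The tensor $\cS$ is replaced by $e^{-2\delta}(\cS-A\delta g)$, so $\ell$ is unchanged by \eqref{lrho}. The changes in $k$ and $2\rho$ are respectively
\[
e^{-2\delta}A\delta g+(1-e^{-2\delta})\cS,\qquad
(\dim M)A^2\delta(1-2\delta)+4A\delta S+(1-e^{2\delta})\Delta S .
\]
Both are positive for a large $A$ independent of $\e$. So (i) applies to $e^{-2\delta}g$, and we let $\e\to0$.
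\end{proof}

\section{Harmonic Einstein Pairs}\label{spairs}

\subsection{Smooth Families}

\begin{lemma}\label{gauge}
Let $(g_b,\phi_b)$ be a smooth path of harmonic Einstein pairs. After pulling it back by a path of diffeomorphisms, we have $\tr g'=0$, and the one-form
\[
W=\tfrac12\dv g'-\gamma(\phi',d\phi)
\]
satisfies $\dv W=0$.
\end{lemma}

\begin{proof}
Inserting \eqref{he} in the second identity of \eqref{tension} and using \eqref{linric}, we find
\begin{equation}\label{divW}
\dv W=\tfrac12\Delta\tr g'+\tfrac14\tr g' .
\end{equation}
Integration shows that the volume is constant along the path. By Moser's argument \cite{mos} we can then make the volume form constant, which means $\tr g'=0$. Now apply \eqref{divW} to the new path.
\end{proof}

\begin{proposition}\label{family}
Let $\{g_p\}$ and $\mathcal C$ be as in Corollary \ref{typeI}. After pulling back the $g_p$ by diffeomorphisms depending smoothly on $p$, there is a closed target $(N,\gamma)$ and a smooth family of embeddings $\phi_p$ such that $(g_p,\phi_p)$ is a harmonic Einstein pair for all $p$ near $\mathcal C$.
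\end{proposition}

\begin{proof}
Moser's argument depends smoothly on parameters, so we may assume that the volume form is independent of $p$. Let $\mathcal P'\Subset\mathcal P$ be a neighbourhood of $\mathcal C$. For a large constant $A$,
\[
\gamma=\Ric_{g_p}-\tfrac12g_p+\sum_\mu\dv(\partial_\mu g_p)\,dp^\mu+A|dp|^2
\]
is positive definite on $F\times\overline{\mathcal P'}$. Extend it to a metric on $N=F\times S^d$ and put $\phi_p(y)=(y,p)$. The first equation of \eqref{he} holds by construction. By \eqref{tension}, \eqref{linric} and $\tr\partial_\mu g_p=0$, we have
\[
\gamma(\tau\phi_p,d\phi_p)=\cB\big(\Ric-\tfrac12g_p\big)=0,\qquad
\gamma(\tau\phi_p,\partial_\mu)=\tfrac12\dv\dv\partial_\mu g_p-\tfrac12\tr\partial_\mu\Ric=0 .
\]
Hence $\phi_p$ is harmonic.
\end{proof}

\subsection{Degenerating Quadrics}

Let $w=(w_1,w_2,w_3)$ be affine coordinates on $\CP^3$, let $\omega_{FS}=2\,\ddb\log(1+|w|^2)$, and let $Q_\e$ be the closure of $\{w_1^2+w_2^2+w_3^2=\e\}$. For $\e>0$ the quadric $Q_\e$ is biholomorphic to $\CP^1\times\CP^1$, and $\omega_{FS}$ restricts to a form in $2\pi c_1(Q_\e)$.

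We use the following known fact. Suppose a Fano manifold admits a K\"ahler--Einstein metric, $\omega_0\in2\pi c_1$ is a K\"ahler form, and $0<c<1$. Then $\Ric(\omega)=c\omega+(1-c)\omega_0$ has a solution \cite[Theorem 1]{sze}, and the solution is unique \cite{bm}. The linearization of the corresponding Monge--Amp\`ere equation is invertible \cite{aub}, so $\omega$ depends smoothly on $\omega_0$.

\begin{proposition}\label{quadric}
There is a smooth family $(g_\e,\phi_\e)$, $0<\e\le\frac12$, of embedded harmonic Einstein pairs on $S^2\times S^2$ with target $(\CP^3,\frac34g_{FS})$ such that the following holds. Every sequence $\e_j\to0$ has a subsequence along which $g_{\e_j}$ converges in the Gromov--Hausdorff sense to a space homeomorphic to $Q_0$.
\end{proposition}

\begin{proof}
Identify $S^2\times S^2$ with $Q_1$, and let $\phi_\e\colon Q_1\to Q_\e$ be given by $w\mapsto\sqrt\e\,w$. Let $\omega$ be the solution on $Q_\e$ of
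\begin{equation}\label{twisted}
\Ric(\omega)=\tfrac14\omega+\tfrac34\omega_{FS},
\end{equation}
and let $g_\e$ be the metric of $\frac12\phi_\e^*\omega$. Holomorphic maps between K\"ahler manifolds are harmonic, so we obtain a smooth family of embedded harmonic Einstein pairs. It remains to estimate $\omega$. We write $\asymp$ for equality up to positive factors bounded above and below independently of $\e$.

Put $v=|w|^2=\e\cosh x$ with $x\ge0$, and note that $v\le\e e^x\le2v$. The group $SO(3)$ acts transitively on the level sets of $x$, and $\omega$ is invariant by uniqueness. So on the affine part $\omega=\ddb U(x)$, where $U$ differs from $U_0=2\log(1+v)$ by a smooth function on $Q_\e$.

Use the local coordinates $(\zeta,w_3)$ given by $(w_1,w_2)=\sqrt{\e-w_3^2}\,(\cos\zeta,\sin\zeta)$. Along $w_3=0$ we have $x=2|\operatorname{Im}\zeta|$, and $\ddb U$ is diagonal with entries
\begin{equation}\label{entries}
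U''\quad\text{and}\quad U'/(\e\sinh x),
\end{equation}
where primes denote $d/dx$. Moreover, $d\zeta\wedge dw_3$ is the invariant holomorphic volume form. Invariant pluriharmonic functions are constant by \eqref{entries}, so \eqref{twisted} becomes
\begin{equation}\label{ode}
\frac{d}{dv}\Big(\tfrac12U'^2\Big)=\frac{U'U''}{\e\sinh x}=c_\e\,e^{-U/4}(1+v)^{-3/2}
\end{equation}
for a constant $c_\e>0$. Here $U'$ increases from $0$ at $x=0$ to $2$ at infinity. We normalize $U=0$ at $v=1$.

Since $0\le U'\le2$, we have $1\le e^{-U/4}\le(2/v)^{1/2}$ for $v\le1$, and $e^{-U/4}\le1$ for $v\ge1$. Integrating \eqref{ode} over $[\e,\infty)$ gives $c_\e\asymp1$. Then $U'^2\le Cv^{1/2}$ for $v\le1$, and integration in $x$ shows that $|U|\le C$ for $v\le2$. Returning to \eqref{ode}, we obtain
\[
U'\asymp\sqrt{v-\e},\qquad U''\asymp\sqrt{v+\e}\qquad\text{for }v\le2 .
\]
The Eguchi--Hanson potential $V=\sqrt{v+\e}$ has $V'=\frac12\sqrt{v-\e}$ and $V''=\frac14\sqrt{v+\e}$. By \eqref{entries}, $\omega\asymp\ddb V$ on $\{v\le2\}$.

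For $v\ge1$ we have $U'\asymp1\asymp U_0'$. Integrating \eqref{ode} from $v$ to $\infty$ gives $2-U'\le Cv^{-1/2}$, and also $0\le2-U_0'\le C/v$. Hence $|U-U_0|\le C$ for $v\ge1$, and \eqref{ode} yields $U''\asymp1/v\asymp U_0''$. Thus $\omega\asymp\omega_{FS}$ on $\{v\ge1\}$.

So $g_\e$ is uniformly bi-Lipschitz to the metric obtained by joining the Eguchi--Hanson and Fubini--Study metrics with a fixed cut-off function on $\{1\le v\le2\}$. The Eguchi--Hanson metric for $\e$ is $\sqrt\e$ times the one for $\e=1$. These model metrics therefore converge, as $\e\to0$, to an orbifold metric on $Q_0$ with one singular point modelled on $\mathbb C^2/\{\pm1\}$. The proposition follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Correction of Approximate Solutions}\label{scorr}

From now on we fix the data of Theorem \ref{main}, with the path normalized as in Lemma \ref{gauge}.

\subsection{Slow Variables}

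For small $\sigma>0$, which will be the squared scale of $F$, put
\[
s=-\log\sigma,\qquad \xi=\log s,\qquad r=\log\xi .
\]
We only consider $r>1$.

\begin{definition}
Let $\Lambda$ be one of $r,\xi,s$. Consider a function, tensor or map depending on $\Lambda$ and on points of fixed closed manifolds, with components taken in fixed finite atlases. It is \emph{$\Lambda$-moderate} if each of its derivatives, in all variables and including the one of order zero, is $O(\Lambda^C)$ for some $C$ depending on the derivative. It is \emph{$\Lambda$-negligible} if each derivative is $O(\Lambda^{-j})$ for every $j$.
\end{definition}

Since $\partial_r=\xi\partial_\xi$ and $\partial_\xi=s\partial_s$, an $r$-moderate quantity is $\xi$-moderate, and a $\xi$-moderate one is $s$-moderate. The function $1/s$ is $\xi$-negligible and $\sigma$ is $s$-negligible. A moderate quantity times a negligible one is negligible.

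The graph $\{(\phi_b(y),b)\}$ is a closed submanifold of $N\times[0,\infty)$. Choose a smooth map $\pi$ from a neighbourhood of the graph to $F$ with $\pi(\phi_b(y),b)=y$. Choose also a cut-off function $\chi$ supported in this neighbourhood and equal to $1$ near the graph.

We now slow down the path. Let $m_j(b)$ be a non-decreasing bound, over $[0,b]$, for the derivatives of order at most $j$ of
\begin{equation}\label{list}
g_b,\quad g_b^{-1},\quad \phi_b,\quad |d\phi_b|^{-2},\quad \chi,\quad \pi|_{\operatorname{supp}\chi}.
\end{equation}
The non-decreasing function $m(b)=\max_{j\le b+1}m_j(b)$ satisfies $m_j\le m_j(j)+m$ for each $j$. Let $\beta\colon[1,\infty)\to[0,\infty)$ be a smooth function that rises by one, always with the same profile, on each of a sequence of unit intervals, and is constant in between. If the intervals are sparse enough, then $m(\beta(r))\le C+r$. Substituting $b=\beta(r)$ then makes everything in \eqref{list} $r$-moderate. We write $g_r,\phi_r$ for the reparametrized path, and primes on these denote $\partial_r$. Lemma \ref{gauge} continues to hold.

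Let $P=B\times F\times\{r>1\}$, with coordinates $(z,y,\xi)$, and define
\begin{equation}\label{E}
E\colon P\to\widetilde N,\qquad E(z,y,\xi)=\big(z,\ \phi_r(y),\ 1/r,\ \xi\bmod2\pi\big).
\end{equation}
The $\TT$-component of $E$ spirals towards the circle $\{a=0\}$. On the part $\{0<a<1\}$ of $\widetilde N$ we regard $r=1/a$, and hence $\xi$, $s$ and $\chi$, as functions. Near the support of $\chi$ we put
\[
\Pi(z,q,a,\eta)=\big(z,\ \pi(q,\beta(r)),\ \xi\big)\in P .
\]
Then $\Pi\circ E=\mathrm{id}$, and $E$ and $\Pi$ are $\xi$-moderate.

The vector field $\partial_a=-r^2\partial_r$ is a $\Lambda$-moderate multiple of $\partial_\Lambda$ for each of the three choices of $\Lambda$. This gives the following extension property.

\begin{remark}\label{extend}
A $\Lambda$-negligible tensor on $\{0<a<1\}\subset\widetilde N$ that vanishes for $r\le r_*-1$, where $r_*>2$, extends by zero to a smooth tensor on $\widetilde N$. For fixed constants in the definition of negligibility, each of its $C^j$-norms tends to zero as $r_*\to\infty$.
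\end{remark}

\subsection{The Correction Theorem}

Let $\theta\ge0$ be a smooth function on $B$, and relate $\sigma$ to time by
\begin{equation}\label{sigma}
\sigma=T-t+\theta(z).
\end{equation}
This identifies $\mathcal R=\{\theta<2\sigma,\ r>r_*-1\}\subset P$ with an open subset of the space-time $B\times F\times\R$. Let $\phi$ denote the restriction of $E$ to the time-slices.

\begin{theorem}\label{correction}
Let $\hat\gamma$ be a smooth metric on $\widetilde N$, let $g$ be a time-dependent metric on $\mathcal R$, and let $Y=\partial_t\phi-\tau_g\phi$ be computed with $\hat\gamma$. Suppose that for $\Lambda=\xi$ or for $\Lambda=s$ the following hold on $\mathcal R$:
\begin{itemize}
\item[(a)] $\theta/\sigma$, $\sigma g^{-1}$ and $d\phi$ are $\Lambda$-moderate, and $\sigma|d\phi|^2\ge C^{-1}\Lambda^{-C}$;
\item[(b)] $\cQ_g-E^*\hat\gamma$, as a tensor on $P$, and $\sigma Y$ are $\Lambda$-negligible.
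\end{itemize}
Let $\mathcal V$ be a $C^\infty$-neighbourhood of $\hat\gamma$. If $r_*$ is large enough, depending only on $\mathcal V$, $\hat\gamma$, the fixed data and the constants in (a) and (b), then there is $\tilde\gamma\in\mathcal V$ such that $(g,\phi)$ is a harmonic Ricci flow with target $(\widetilde N,\tilde\gamma)$ on $\{\theta\le\sigma,\ r\ge r_*\}$.
\end{theorem}

\begin{proof}
Fix cut-off functions $\psi_1,\psi_2$ on $\R$, where $\psi_1$ equals $1$ on $(-\infty,\frac32]$ and $0$ on $[\frac74,\infty)$, while $\psi_2$ equals $1$ on $(-\infty,1]$ and $0$ on $[\frac54,\infty)$. The functions $\kappa_i=\psi_i(\theta/\sigma)\,\psi_i(r_*+1-r)$ are moderate and supported in $\mathcal R$, and $\kappa_1=1$ near the support of $\kappa_2$.

We first correct the target metric along the image of $E$. Put
\[
\gamma_2=\hat\gamma+\chi\,\Pi^*\big(\kappa_1(\cQ_g-E^*\hat\gamma)\big).
\]
By Remark \ref{extend} this is a smooth metric, close to $\hat\gamma$ when $r_*$ is large. Where $\kappa_1=1$ we have $E^*\gamma_2=\cQ_g$. By Lemma \ref{pull}, near the support of $\kappa_2$ the first equation of \eqref{hrf} holds for $\gamma_2$, and the new error $Y_2$ in the second equation is $\gamma_2$-orthogonal to the image of $dE$. The difference $Y_2-Y$ is a contraction of $g^{-1}$, two copies of $d\phi$, and the difference of the Christoffel symbols of $\gamma_2$ and $\hat\gamma$. So $\sigma Y_2$ is negligible. By (a), the covector field
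\[
\zeta=-2\kappa_2\,\frac{\gamma_2(Y_2,\cdot)}{|d\phi|^2_{g,\gamma_2}}
\]
along $E$ is negligible as well. It annihilates the image of $dE$.

We remove $Y_2$ by a conformal change. View $\widetilde N$ as a submanifold of $\R^D$, represent $\zeta$ by a vector of $\R^D$ tangent to $\widetilde N$, and define
\[
\varphi(x)=\chi(x)\,\big\langle\zeta(\Pi x),\ x-E(\Pi x)\big\rangle_{\R^D}.
\]
This function is negligible, so Remark \ref{extend} applies to it. On the image of $E$ we have $\varphi=0$ and
\[
d\varphi(X)=\langle\zeta,\ X-dE\,d\Pi(X)\rangle=\zeta(X).
\]
Put $\tilde\gamma=e^{\varphi}\gamma_2$, which lies in $\mathcal V$ for large $r_*$. Then $E^*\tilde\gamma=E^*\gamma_2$, so the first equation of \eqref{hrf} is unaffected. Since $\varphi\circ\phi=0$, the conformal change adds to the tension field the vector
\[
-\tfrac12|d\phi|^2_{g,\gamma_2}\,\nabla^{\gamma_2}\varphi=\kappa_2Y_2 .
\]
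Hence the second equation of \eqref{hrf} holds wherever $\kappa_2=1$.
\end{proof}

\section{A Flow along a Path of Solitons}\label{spath}

In this section $B$ is a point, $\theta=0$ and $\sigma=T-t$. Define
\begin{equation}\label{fibre}
g_F(\sigma)=\sigma e^{2u}g_r,\qquad u=-\frac{2}{ns},\qquad \Phi_F=E=(\phi_r,\,1/r,\,\xi).
\end{equation}
The factor $e^{2u}$ is chosen so that $\cQ_{g_F}$ contains the term $d\xi^2$, which is what the winding in $\TT$ contributes to the pull-back. The motion along the path is much slower than the winding, and will enter only as a perturbation.

\begin{proposition}\label{path}
Every $C^\infty$-neighbourhood of the product metric on $N\times\TT$ contains a metric $\gamma_F$ such that $(g_F,\Phi_F)$ is a harmonic Ricci flow with target $(N\times\TT,\gamma_F)$ for all sufficiently small $\sigma$.
\end{proposition}

\begin{proof}
Since $\partial_t=\sigma^{-1}\partial_s$ and $\tr g'=0$, the flow $g_F$ has
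\begin{equation}\label{SF}
\cS=e^{2u}\Big(\big(\tfrac12-u_s\big)g_r-\tfrac12r_s\,g'\Big),\qquad S=\frac n\sigma\big(\tfrac12-u_s\big),
\end{equation}
where subscripts $s$ denote derivatives. In particular $S$ is constant in space. Taking divergences and norms of $g'$ with respect to $g_r$, we get from \eqref{lrho}
\[
\sigma\ell=\tfrac12r_s\dv g',\qquad
\sigma^2\rho=\tfrac n2\big(u_s-u_{ss}-2u_s^2\big)-\tfrac14r_s^2|g'|^2 .
\]
Now $\frac n2(u_s-u_{ss}-2u_s^2)=s^{-2}\big(1+\frac2s-\frac4{ns^2}\big)$, while $dt=\sigma\,ds$ and $d\xi=ds/s$. By \eqref{he} and \eqref{SF}, $k-\phi_r^*\gamma$ is $\xi$-negligible. Therefore, modulo $\xi$-negligible terms,
\[
\cQ_{g_F}\equiv\phi_r^*\gamma+\dv g'\,dr-\tfrac14|g'|^2dr^2+d\xi^2 .
\]
On the other hand, the product metric $\gamma_0=\gamma+da^2+d\eta^2$ pulls back to
\[
E^*\gamma_0=\phi_r^*\gamma+2\gamma(\phi',d\phi_r)\,dr+\big(|\phi'|^2+r^{-4}\big)dr^2+d\xi^2 .
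\]
Let $W$ be the one-form of Lemma \ref{gauge} for the parameter $r$, and let $w=\frac14|g'|^2+|\phi'|^2+r^{-4}$. Both are $r$-moderate. Since $dr=e^{-r}d\xi$, we obtain
\begin{equation}\label{defect}
\cQ_{g_F}-E^*\gamma_0\equiv2e^{-r}W\,d\xi-e^{-2r}w\,d\xi^2 .
\end{equation}

The right-hand side is not $\xi$-negligible, so we absorb it by hand. View $W$ as a one-form on $P$ with no $d\xi$ component, and put
\[
\gamma_1=\gamma_0+\psi_2(r_0+1-r)\,\chi\,\Big(2e^{-r}\,\Pi^*W\,d\eta-e^{-2r}(w\circ\Pi)\,d\eta^2\Big).
\]
Only the $F$-component of $\Pi$ is differentiated in forming $\Pi^*W$, and this component is $r$-moderate. So the added tensor is $r$-negligible. By Remark \ref{extend}, $\gamma_1$ is a smooth metric, as close to $\gamma_0$ as we like if $r_0$ is large. Since $E^*d\eta=d\xi$, formula \eqref{defect} shows that $\cQ_{g_F}-E^*\gamma_1$ is $\xi$-negligible.

We claim that for $r\ge r_0$ the time-slices of $\Phi_F$ are harmonic maps into $\gamma_1$. They are harmonic into $\gamma_0$, and their components $a$ and $\eta$ are constant. Consider a variation whose $\eta$-component has derivative $\dot\eta$. The first variation of the energy coming from $\gamma_1-\gamma_0$ is a constant multiple of $\int_F\langle W,d\dot\eta\rangle$. This vanishes because $\dv W=0$, which proves the claim.

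It follows that $\sigma Y=\sigma\partial_t\Phi_F=s^{-1}\partial_\xi E$, which is $\xi$-negligible. Condition (a) of Theorem \ref{correction} with $\Lambda=\xi$ follows from \eqref{list}. That theorem, applied with $\hat\gamma=\gamma_1$ and $r_*>r_0+1$ large, provides $\gamma_F$.
\end{proof}

\section{Proof of the Main Theorem}\label{smain}

We now place a copy of the flow \eqref{fibre} over each point of $B$, with a time delay $\theta(z)$ that vanishes exactly on $K$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a metric $\gamma_F$ from Proposition \ref{path} close to the product metric, and put $\hat\gamma=g_B+\gamma_F$. Let $r_*$ be so large that the fibre flow is exact for $r>r_*-1$, and let $2T$ be the value of $\sigma$ at $r=r_*$. We will increase $r_*$ further. All constants in the estimates of Steps 1--3 are independent of it.

\smallskip
\noindent\textbf{Step 1: The metric.}
Choose a smooth function $f\colon B\to[0,1]$ with zero set $K$. Put $\theta=Te^{-1/f}$, with $\theta=0$ on $K$, and define $\sigma$ by \eqref{sigma}. Then $\theta$ is smooth, $0\le\theta\le T$, and
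\[
|\nabla^j\theta|\le C_j\,\theta f^{-2j}\le C_j\,\theta|\log\theta|^{2j}.
\]
Write $O_*(\sigma^c)$ for $\sigma^c$ times an $s$-moderate quantity on $\mathcal R$. Since $\theta<2\sigma$ there, $\theta$ and all its derivatives are $O_*(\sigma)$. Use indices $\mu,\nu$ on $B$ and $i,j$ on $F$, and write $\theta_\mu=\partial_\mu\theta$. We have
\[
\partial_\mu|_t=\partial_\mu|_s-\frac{\theta_\mu}{\sigma}\,\partial_s,\qquad \partial_t=\frac1\sigma\,\partial_s .
\]
Thus spatial derivatives at fixed time preserve each class $O_*(\sigma^c)$, and $\partial_t$ lowers $c$ by one.

Let $\cS^F,k^F,\ell^F,\rho^F$ be the quantities attached to $g_F$, evaluated at $\sigma$. The volume form of $g_F(\sigma)$ is a fixed form times $e^{L(\sigma)}$, where $L=\frac n2\log\sigma+nu$. Let dots denote $d/d\sigma$. Then $\cS^F=\frac12\dot g_F$ has trace $\dot L$, which is constant on $F$, and \eqref{lrho} gives
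\begin{equation}\label{fibreQ}
\ell^F=-\dv\cS^F,\qquad \rho^F=-\tfrac12\ddot L-|\cS^F|^2 .
\end{equation}
Define $g=G+H$ on $\mathcal R$ by $H=g_F(\sigma)$ and
\begin{equation}\label{G}
G=g_B+2(t-T)\big(g_B-\Ric_{g_B}\big)-2L\,\nabla^2\theta-\dot L\,d\theta^2 ,
\end{equation}
where $\nabla^2\theta$ is the Hessian of $g_B$. The tensor $G$ does not depend on the point of $F$. Since $t-T=\theta-\sigma$, we have $G=g_B+O_*(\sigma)$. So $g$ is a metric for large $r_*$, and $g^{-1}=O_*(\sigma^{-1})$. The map is $\phi=(z,\Phi_F(y,\sigma))$, the restriction of $E$ to the time-slices.

\smallskip
\noindent\textbf{Step 2: The error in the metric equation.}
Put $A_\mu=\frac12\partial_\mu H=\theta_\mu\cS^F$, which is $O_*(\sigma)$. Apart from those of $G$ and of $H$, the only non-zero Christoffel symbols of $g$ are
\begin{equation}\label{christoffel}
\Gamma^i_{\mu j}=H^{il}(A_\mu)_{lj}=O_*(1),\qquad
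\Gamma^\mu_{ij}=-G^{\mu\nu}(A_\nu)_{ij}=O_*(\sigma).
\end{equation}
The coordinate formula for the Ricci tensor gives
\begin{align*}
\Ric_{\mu\nu}&=(\Ric_G)_{\mu\nu}-\nabla^G_\mu\nabla^G_\nu L-\langle A_\mu,A_\nu\rangle_H,\\
\Ric_{\mu i}&=\big(\dv_HA_\mu-d_F\tr_HA_\mu\big)_i=\theta_\mu(\dv\cS^F)_i,\\
\Ric_{ij}&=(\Ric_H)_{ij}+O_*(\sigma).
\end{align*}
In the last line, each additional term is a symbol $\Gamma^\mu_{ij}$ times a quantity in $O_*(1)$, or a spatial derivative of such a symbol. As $dL=\dot L\,d\theta=O_*(1)$ and $G=g_B+O_*(\sigma)$, we may replace $G$ by $g_B$ in the first line at the cost of $O_*(\sigma)$. Hence the components along $B$ satisfy
\begin{align*}
\Ric|_B&=\Ric_{g_B}-\dot L\,\nabla^2\theta-\big(\ddot L+|\cS^F|^2\big)d\theta^2+O_*(\sigma),\\
\tfrac12\partial_tG&=g_B-\Ric_{g_B}+\dot L\,\nabla^2\theta+\tfrac12\ddot L\,d\theta^2 .
\end{align*}
Adding these and using \eqref{fibreQ}, we find that $k=\Ric_g+\frac12\partial_tg$ is
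\[
k=g_B+k^F-2\ell^Fd\theta+\rho^Fd\theta^2+O_*(\sigma).
\]
Over the point $z$, the fibre flow is at time $t-\theta(z)$. The three middle terms are therefore the pull-back of $\cQ_{g_F}$ to a time-slice of $B\times F$. By Lemma \ref{pull} we have $\cQ_{g_F}=\Phi_F^*\gamma_F$, and so
\begin{equation}\label{e}
e=k-\phi^*\hat\gamma=O_*(\sigma).
\end{equation}

\smallskip
\noindent\textbf{Step 3: The correction.}
All spatial derivatives of $\phi$ are $O_*(1)$, and $\partial_t\phi=O_*(\sigma^{-1})$. By \eqref{christoffel},
\[
\tau_g\phi=(0,\tau_H\Phi_F)+O_*(1)=\partial_t\phi+O_*(1).
\]
Thus $Y=O_*(1)$. All Christoffel symbols of $g$ are $O_*(1)$, so \eqref{errors} and \eqref{e} give $e_1=O_*(1)$ and $e_2=O_*(\sigma^{-1})$. The components of $dt=d\theta+\sigma\,ds$ on $P$ are $O_*(\sigma)$. Hence Lemma \ref{pull} yields
\[
\cQ_g-E^*\hat\gamma=O_*(\sigma),\qquad \sigma Y=O_*(\sigma).
\]
This is condition (b) of Theorem \ref{correction} with $\Lambda=s$. Condition (a) holds as well, since $\sigma|d\phi|^2\ge C^{-1}|d\phi_r|^2_{g_r}\ge C^{-1}r^{-C}$.

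For large $r_*$ we obtain a metric $\tilde\gamma$, as close to $\hat\gamma$ as we like, for which $(g,\phi)$ solves \eqref{hrf} on $\{\theta\le\sigma\le2T\}$. This set contains $B\times F\times[0,T)$.

\smallskip
\noindent\textbf{Step 4: The singularity.}
By \eqref{christoffel}, the components of the $(0,4)$-curvature tensor of $g$ behave as follows. Those with four indices on $F$ equal the components for $H$ up to $O_*(\sigma^2)$. Those with two or three indices on $F$ are $O_*(\sigma)$, those with one vanish, and those with none are $O_*(1)$. Hence
\begin{equation}\label{curv}
\sigma|\Rm_g|=e^{-2u}|\Rm_{g_r}|+O(\sigma^{1/2}s^C)=|\Rm_{g_r}|+o(1)\qquad\text{as }\sigma\to0 .
\end{equation}
The scalar curvature of $g_r$ is at least $n/2$ by \eqref{he}, so the curvature of $g$ blows up at every point of $K\times F$. Near any other point $\sigma$ is bounded below, and the flow is smooth up to time $T$. This proves (i).

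Let $\bar s$ and $\bar r$ be the values of $s$ and $r$ at $\bar\sigma=T-t$, and define $b(t)=\beta(\bar r)$. At time $t$ we have $\sigma\ge\bar\sigma$, with equality over $K$. Where $\sigma\ge\bar s\bar\sigma$, we have $\bar\sigma|\Rm_g|\le C\bar r^{\,C}/\bar s\to0$. Where $\sigma\le\bar s\bar\sigma$, we have $|r-\bar r|\le C(\log\bar s)/\bar s$. Since $g_r$ and $g_r^{-1}$ are $r$-moderate, $|\Rm_{g_r}|=|\Rm_{g_{\bar r}}|+o(1)$ there. Together with \eqref{curv}, this proves (iii).

For (ii), note that $\theta$ vanishes to infinite order at $z_0$. So, on compact sets in the rescaled variables $(x,t)$, the function $\lambda\sigma-|t|=\lambda\theta$ is $O(\lambda^{-j})$ for every $j$, together with all its derivatives. Let $r_\lambda$ and $\xi_\lambda$ be the values of $r$ and $\xi$ at $\sigma=1/\lambda$. Then $u$, $r-r_\lambda$ and $\xi-\xi_\lambda$ are $O(1/\log\lambda)$, again with all derivatives. It follows that
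\[
\lambda H-|t|g_{r_\lambda}\qquad\text{and}\qquad \Phi_F-\big(\phi_{r_\lambda},1/r_\lambda,\xi_\lambda\big)
\]
have all derivatives $O(r_\lambda^C/\log\lambda)$. Measuring them with $g_{r_\lambda}$ only changes $C$, and $r_\lambda=\log\log\log\lambda$, so they tend to zero. Finally $\lambda G\to g_{euc}$, and the $B$-component of $\phi$ tends to $z_0$. This proves (ii) with $q_\lambda=(0,\xi_\lambda)$.
\end{proof}

Since $G\ge\frac12g_B$ near time $T$, rescaled balls of bounded radius about a point of $\{z_0\}\times F$ lie in the regions covered by (ii). So (ii) describes all blow-up limits at such a point, both smooth and Gromov--Hausdorff. Since $b(t)$ is continuous and unbounded, every sequence $b_j\to\infty$ occurs, for large $j$, as $b_{\lambda_j}$ with $\lambda_j\to\infty$.

\begin{proof}[Proof of Corollary \ref{typeI}]
Take the pairs $(g_p,\phi_p)$ from Proposition \ref{family}. The $1/j$-neighbourhoods of $\mathcal C$ are open and connected. Hence there is a smooth path $p(b)$, staying in a small compact neighbourhood of $\mathcal C$, whose set of accumulation points as $b\to\infty$ is $\mathcal C$. Apply Theorem \ref{main} to $(g_{p(b)},\phi_{p(b)})$. The flow is of Type I by (iii), and its singular set and blow-up limits are as claimed by (i) and (ii).
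\end{proof}

\begin{proof}[Proof of Corollary \ref{topology}]
Choose a smooth function $\e\colon[0,\infty)\to(0,\frac12]$ with $\e(2j)=\frac12$ for all $j$ and $\e(2j+1)\to0$. Apply Theorem \ref{main} to the path $(g_{\e(b)},\phi_{\e(b)})$ from Proposition \ref{quadric}.

Along times with $b(t)=2j$, the rescaled slices converge to $\R^m\times(S^2\times S^2,g_{1/2})$. Along a subsequence of times with $b(t)=2j+1$, they converge to $\R^m\times Z$ with $Z$ homeomorphic to $Q_0$. The cone $Q_0$ is the Thom space of a complex line bundle over $S^2$, so its second Betti number is $1$, whereas that of $S^2\times S^2$ is $2$. This proves (i).

The metrics $g_\e$ have constant volume, and bounded diameter by Myers' theorem. If their curvatures were bounded along the last subsequence, Cheeger--Gromov compactness would make $Z$ a manifold. This is impossible, since the link of the vertex of $Q_0$ is $\mathbb{RP}^3$. So (ii) follows from Theorem \ref{main}(iii).
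\end{proof}

\begin{remark}
By \eqref{SF} and \eqref{G}, all our flows satisfy $S=\frac{n}{\sigma}(\frac12-u_s)+O_*(1)$, and hence $|S|\le C/(T-t)$. Corollary \ref{topology} therefore shows that a Type I bound on $S=\mathrm R-|d\phi|^2$ does not force the blow-up limits at a point to be smooth, or to be homeomorphic to one another.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ache} A.~G. Ache, \emph{On the uniqueness of asymptotic limits of the Ricci flow}, arXiv:1211.3387.

\bibitem{aub} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. 57 (1984), 143--153.

\bibitem{bm} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 11--40.

\bibitem{cmz} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{On Ricci flows with closed and smooth tangent flows}, arXiv:2109.14763.

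\bibitem{cm} T.~H. Colding and W.~P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

\bibitem{cn} T.~H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.

\bibitem{dk} D. DeTurck and N. Koiso, \emph{Uniqueness and non-existence of metrics with prescribed Ricci curvature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 351--359.

\bibitem{dm} G. Di Matteo, \emph{Analysis of Type I singularities in the harmonic Ricci flow}, arXiv preprint (2018).

\bibitem{emt} J. Enders, R. M\"uller and P.~M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.

\bibitem{fl} H. Fang and Y. Li, \emph{Strong uniqueness of tangent flows at cylindrical singularities in Ricci flow}, arXiv:2510.20320.

\bibitem{fh} M. Flaim and E. Hupp, \emph{On a parabolic curvature lower bound generalizing Ricci flows}, arXiv:2507.05032.

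\bibitem{ghp} B. Guo, Z. Huang and D.~H. Phong, \emph{Pseudo-locality for a coupled Ricci flow}, Comm. Anal. Geom. 26 (2018), 585--626.

\bibitem{krt} J. Kohout, M. Rupflin and P.~M. Topping, \emph{Uniqueness and nonuniqueness of limits of Teichm\"uller harmonic map flow}, arXiv:1909.06422.

\bibitem{ks} K. Kunikawa and Y. Sakurai, \emph{Gaussian heat kernel estimates of Bamler--Zhang type along super Ricci flow}, arXiv:2201.11361.

\bibitem{li} Y. Li, \emph{Strong uniqueness of generalized cylindrical tangent flows}, arXiv:2611.41106.

\bibitem{lyz} Y. Li, L. Yan and W. Zhang, \emph{On the geometry of asymptotically conical Ricci shrinkers (II): strong uniqueness}, arXiv:2610.41345.

\bibitem{mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{mul1} R. M\"uller, \emph{Monotone volume formulas for geometric flows}, J. Reine Angew. Math. 643 (2010), 39--57.

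\bibitem{mul} R. M\"uller, \emph{Ricci flow coupled with harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 101--142.

\bibitem{nab} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem{shi} P. Shi, \emph{Singularities of connection Ricci flow and Ricci harmonic flow}, arXiv:1309.5684.

\bibitem{sim} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023), 1205--1234.

\bibitem{sw} S. Sun and Y. Wang, \emph{On the K\"ahler--Ricci flow near a K\"ahler--Einstein metric}, J. Reine Angew. Math. 699 (2015), 143--158.

\bibitem{sze} G. Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci curvature of Fano manifolds}, Compos. Math. 147 (2011), 319--331.

\bibitem{top1} P.~M. Topping, \emph{Rigidity in the harmonic map heat flow}, J. Differential Geom. 45 (1997), 593--610.

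\bibitem{top2} P.~M. Topping, \emph{Winding behaviour of finite-time singularities of the harmonic map heat flow}, Math. Z. 247 (2004), 279--302.

\bibitem{tsi} R. Tsiamis, \emph{Mean curvature flows with prescribed singular sets}, arXiv:2604.14139.

\bibitem{whi} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992), 125--129.

\end{thebibliography}

\end{document}
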